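\documentclass[journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Optimal Sampling Cost of Zero-Noise Extrapolation on Near-Term Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zero-noise extrapolation estimates an ideal expectation value from runs in which the noise is deliberately amplified. It is widely used on near-term quantum computers because it needs no detailed noise model, but its smallest possible sampling cost has not been known. Here we determine the worst-case cost to leading order in the exponent, for arbitrary Markovian noise and at every precision. The noise enters through a single number, a logarithmic capacity. For dissipative noise of total strength $\lambda$, the optimal number of shots at fixed precision is $\exp(\pi^2\lambda+O(\lambda^{1/3}))$. At fixed $\lambda$ and small error $\epsilon$, it is $\epsilon^{-2}\exp(4\sqrt{2\lambda\ln(1/\epsilon)})$, up to powers of $\ln(1/\epsilon)$. This replaces the power-law overhead of existing guarantees by a subpolynomial one. An explicit randomized linear rule attains these costs, and matching lower bounds hold for all adaptive and nonlinear protocols. The lower bounds persist for independent bit flips, for which probabilistic error cancellation has overhead only $e^{4\lambda}$.
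\end{abstract}

\section{Introduction}

\IEEEPARstart{Q}{uantum} processors without fault tolerance return expectation values that are biased by noise. Error mitigation reduces this bias at the price of more circuit runs, and C\'orcoles \textit{et al.}~\cite{Corcoles} count it among the five main aspects of a near-term quantum system. They describe two general-purpose schemes. Probabilistic error cancellation (PEC)~\cite{Temme} inverts a characterized noise model. Zero-noise extrapolation (ZNE)~\cite{Temme,Li} amplifies the noise, for example by stretching the control pulses, and extrapolates the results to zero noise. ZNE has been used in both small~\cite{Kandala} and large~\cite{Kim} experiments.

The costs of the two schemes are not equally well understood. For Pauli noise with $\lambda$ faults per run on average, PEC reaches precision $\epsilon$ with $O(e^{4\lambda}/\epsilon^2)$ shots~\cite{CaiFramework,Berg}. For ZNE, the available results concern particular rules, mostly variants of the Richardson extrapolation discussed in~\cite{Corcoles}. Krebsbach \textit{et al.}~\cite{Krebsbach} optimized its nodes, and Cai~\cite{CaiFramework} adapted it to Poisson fault statistics. The strongest general guarantee known to us is that of Mohammadipour and Li~\cite{ML}. With Chebyshev nodes in $[1,B]$, they use of order $\epsilon^{-2-c_B}$ shots per node, where $c_B=4\ln[(\sqrt B+1)/(\sqrt B-1)]$. Their theorem assumes a weak-noise condition that limits $B$ for any given circuit. Uzdin~\cite{Uzdin} obtained large savings for Hermitian noise, again with an overhead that is a power of the inverse error. Other recent work treats finite-shot tradeoffs~\cite{Scavino} and what can be identified from finitely many noise levels~\cite{Kumar}. In the other direction, general lower bounds show that error mitigation has exponential cost~\cite{Takagi,Tsubouchi,Quek}. These bounds apply to PEC as well, so they do not measure the price of using amplification alone.

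This article optimizes over all extrapolation protocols. The argument has four parts, which occupy Sections~\ref{sec:model}--\ref{sec:lower}.

First, we summarize a class of noise by a convex set $K$ of complex decay rates. Our main result, Theorem~\ref{thm:main}, gives the optimal number of shots in terms of the logarithmic capacity of $K\cup(-K)$.

Second, we establish three properties of the conformal map associated with $K$.

Third, we use this map to construct an extrapolation rule. Each shot uses a randomly drawn stretch factor and receives an oscillating weight. The guarantee has explicit constants, is independent of the number of qubits, and holds at every noise strength.

Fourth, we use the same map to construct circuits whose ideal outputs differ but whose noisy outputs nearly agree at every accessible noise level. These give the matching lower bound.

Several tools are borrowed. The rule is a Carleman-type formula~\cite{Aizenberg}, in which an exponential multiplier suppresses the unobserved part of a boundary integral. Matching a linear estimator to a two-point lower bound is a standard approach in statistics~\cite{Donoho}, and was combined with complex analysis for population recovery in~\cite{PSW}. Stable extrapolation has been studied for other function classes and sampling sets in~\cite{Demanet,Batenkov,Brown}. To our knowledge the capacity formula, the rule, and the hard instances below are new. All results are analytical.

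\section{Noise amplification and its cost}
\label{sec:model}

\subsection{Extrapolation protocols}

We use the Markovian setting of~\cite{Temme}. At stretch factor $s$, a finite-dimensional system evolves for $0\le t\le T$ under
\begin{equation}
\dot\rho=-i[H+sH_1,\rho]+s\sum_jV_j\rho V_j^\dagger-\frac s2\{G,\rho\},
\label{eq:lindblad}
\end{equation}
where $G=\sum_jV_j^\dagger V_j$. Here $H$ is the intended drive, $H_1$ is a coherent error, and the $V_j$ are jump operators. All may depend piecewise continuously on time. Channels that do not depend on $s$, such as ideal gates, may be interleaved with the evolution. The noise can be nonunital and correlated across qubits. We say that it has strengths $(\lambda,h)$ if
\begin{equation}
\int_0^T\|G\|\,dt\le\lambda,\qquad 2\int_0^T\|H_1\|\,dt\le h .
\end{equation}

A shot measures an observable $O$ with $\|O\|\le1$. Its outcome lies in $[-1,1]$ and has mean $f(s)=\Tr O\rho(T)$. We call $f$ the \emph{response} of the instance. The goal is to estimate $f(0)$.

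A \emph{protocol} knows a class of instances, and learns about the actual instance only from the outcomes of its shots. It may choose any real $s\ge1$ for each shot, randomly and adaptively, and may process the outcomes in any way. We write $N(\epsilon)$ for the least number of shots with which some protocol has error at most $\epsilon$, with probability at least $2/3$, on every instance of the class.

\subsection{Classes of noise}

Let $K\ne\{0\}$ be a compact convex subset of $\{\Re q\ge0\}$ that contains $0$ and is symmetric about the real axis. A \emph{$K$-mixture} is a function
\begin{equation}
F(s)=\Re\int_Ke^{-qs}\,d\nu(q),\qquad s\ge0,
\end{equation}
where $\nu$ is a complex measure of total variation at most $1$. A class of instances has \emph{type $K$} if two conditions hold.
\begin{itemize}
\item \emph{Growth}: every response extends to an entire function with $|f(s)|\le\max_{q\in K}|e^{-qs}|$ for all $s\in\mathbb C$.
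\item \emph{Richness}: every $K$-mixture is a pointwise limit on $[0,\infty)$ of responses of instances with outcomes $\pm1$.
\end{itemize}
Our upper bound uses only growth, and our lower bound uses only richness. Let $D_\lambda$ be the disk $|q-\lambda|\le\lambda$.

\begin{proposition}
\label{prop:types}
(a) The class of all instances with strengths $(\lambda,h)\ne(0,0)$ has type $D_\lambda+i[-h,h]$.

(b) The subclass with $h=0$ whose jump operators are multiples of single-qubit Pauli operators has type $D_\lambda$.

(c) The class of all instances whose responses are finite sums $\sum_jc_je^{-q_js}$, with $q_j\in[0,2\lambda]$ and real $c_j$ satisfying $\sum_j|c_j|\le1$, has type $[0,2\lambda]$.
\end{proposition}

Class (c) is a bounded version of the multi-exponential model of~\cite{CaiMulti}.

\begin{IEEEproof}
We begin with growth in (a), which also gives growth in (b). Equation~\eqref{eq:lindblad} is linear with coefficients affine in $s$, so $f$ is entire. Write $s=z^2$, and define
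\begin{gather*}
A_s=iH+isH_1+sG/2,\\
A=A_s\oplus A_{\bar s},\qquad B_j=zV_j\oplus\bar zV_j .
\end{gather*}
Let $R$ be a $2\times2$ block matrix whose four blocks initially equal $\rho(0)$. Evolve it by
\[
\dot R=-AR-RA^\dagger+\textstyle\sum_jB_jRB_j^\dagger,
\]
and apply each interleaved channel to every block. This evolution is completely positive, so $R\ge0$. The block $R_{01}$ solves \eqref{eq:lindblad}, while
\[
\tfrac{d}{dt}\Tr R_{00}=\Tr\big[\big((|s|-\Re s)G+2(\Im s)H_1\big)R_{00}\big].
\]
The same equation holds for $R_{11}$ with $\bar s$ in place of $s$. Positivity gives $\|R_{01}\|_1^2\le\Tr R_{00}\Tr R_{11}$, and therefore
\[
|f(s)|\le e^{\lambda(|s|-\Re s)+h|\Im s|}=\max_{q\in K}|e^{-qs}| .
\]

For richness in (a), weak approximation of $\nu$ reduces the problem to finite sums $\sum_jc_j\Re(e^{i\psi_j}e^{-q_js})$ with $c_j\ge0$ and $\sum_jc_j\le1$. Every $q_j\in K$ can be written as $\lambda_j(1-e^{i\chi_j})-i\omega_j$, with $0\le\lambda_j\le\lambda$ and $|\omega_j|\le h$. With probability $c_j$, prepare a label $j$ and a qubit in the state $(|0\rangle+e^{i\psi_j}|1\rangle)/\sqrt2$. With the remaining probability, prepare any label and a maximally mixed qubit. Take $T=1$ and $H=0$. Controlled on the label, take $V=\sqrt{\lambda_j}\,\mathrm{diag}(1,e^{i\chi_j})$ and $H_1=\omega_jZ/2$. Measuring $X$ gives the required response. This construction also proves richness in (c), where growth is immediate.

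For richness in (b), expand a $D_\lambda$-mixture as
\[
F(s)=\sum_{k\ge0}a_ke^{-\lambda s}\frac{(\lambda s)^k}{k!},\quad
a_k=\Re\!\int\Big(1-\frac q\lambda\Big)^kd\nu .
\]
Here $|a_k|\le1$. Let $n$ qubits idle in $|0^n\rangle$ for unit time with $V_j=\sqrt{\lambda/n}\,X_j$. Their Hamming weight $k$ is binomial with parameters $n$ and $(1-e^{-2\lambda s/n})/2$. Use an ideal controlled rotation to prepare an ancilla with $\langle Z\rangle=a_k$, and measure the ancilla. As $n\to\infty$, the law of $k$ converges in total variation to the Poisson law of mean $\lambda s$. The response thus converges to $F(s)$.
\end{IEEEproof}

\subsection{The optimal number of shots}

Define the \emph{effective noise strength}
\begin{equation}
r=2\operatorname{cap}\big(K\cup(-K)\big),
\end{equation}
where $\operatorname{cap}$ denotes logarithmic capacity. For $\ell\ge0$, define $\theta\in[0,\pi/2)$ and $\Phi=\Phi(r,\ell)$ by
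\begin{equation}
\ell=r(\theta\sec^2\theta-\tan\theta),\qquad \Phi=\pi r\sec^2\theta .
\label{eq:Phi}
\end{equation}
The first expression increases from $0$ to $\infty$, with derivative $2r\theta\sec^2\theta\tan\theta$, so $\theta$ is unique.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. For every class of type $K$ and every $0<\epsilon\le1/2$, with $\Phi=\Phi(r,\ln(1/\epsilon))$,
\begin{align*}
\ln N(\epsilon)&\le\Phi+\ln5,\\
\ln N(\epsilon)&\ge\Phi-C\big[r^{1/3}\ln^{2/3}(2+r)+\ln(2+\Phi)\big].
\end{align*}
Moreover, for any fixed $\epsilon\in(0,1)$, as $r\to\infty$,
\begin{equation}
\ln N(\epsilon)=\pi r+O(r^{1/3}).
\label{eq:strong}
\end{equation}
For fixed $r$, as $\ell=\ln(1/\epsilon)\to\infty$,
\begin{equation}
\ln N(\epsilon)=2\ell+\sqrt{32r\ell/\pi}+O(\ln\ell).
\label{eq:precise}
\end{equation}
\end{theorem}

Since $\Phi\ge\pi r$, the theorem gives $\ln N\sim\Phi$ whenever $r+\ln(1/\epsilon)\to\infty$. Table~\ref{tab:cases} lists three cases in closed form.

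\begin{table}[t]
\caption{The conformal map $p$ of Section~\ref{sec:geometry}, the effective strength $r$, and the leading term of $\ln N$ at fixed precision.}
\label{tab:cases}
\centering
\begin{tabular}{lcccc}
\hline
Noise & $K$ & $p(\alpha)$ & $r$ & $\ln N$\\
\hline
Dissipative or Pauli & $D_\lambda$ & $\pi\lambda/\alpha$ & $\pi\lambda$ & $\pi^2\lambda$\\
Multi-exponential & $[0,2\lambda]$ & $2\lambda/\sin\alpha$ & $2\lambda$ & $2\pi\lambda$\\
Coherent & $i[-h,h]$ & $h\cot\alpha$ & $h$ & $\pi h$\\
\hline
\end{tabular}
\end{table}

We record two elementary facts for later use. Put
\[
\kappa=r\sec^2\theta=\Phi/\pi,\qquad \alpha_0=\pi/2-\theta .
\]
Then \eqref{eq:Phi} gives
\begin{equation}
r=\kappa\sin^2\alpha_0,\qquad r\cot\alpha_0+\kappa\alpha_0=\Phi/2-\ell .
\label{eq:saddle}
\end{equation}
It also gives $\partial\Phi/\partial\ell=\pi/\theta$. For $\theta\le\pi/4$ we have $d\ell/d\theta\le16r\theta^2/\pi$, so $\ell\le16r\theta^3/(3\pi)$. Hence $\pi/\theta\le4+4(r/\ell)^{1/3}$ for all $\ell>0$. Integrating this bound yields
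\begin{equation}
\Phi(r,\ell+d)-\Phi(r,\ell)\le4d+6r^{1/3}d^{2/3}\qquad(\ell,d\ge0).
\label{eq:increment}
\end{equation}

\section{Conformal geometry of the noise}
\label{sec:geometry}

The set $E=K\cup(-K)$ is compact, star-shaped, and locally connected. There is therefore a conformal map $\Psi$ from $|\zeta|>1$ onto $\mathbb C\setminus E$ with $\Psi(\zeta)=(r/2)\zeta+O(1)$, and it extends continuously to $|\zeta|=1$~\cite{Pommerenke}. This normalization can serve as the definition of $r$. By uniqueness, $\Psi$ commutes with reflection in either axis. Set
\[
p(\alpha)=\Psi\big(\cot(\alpha/2)\big).
\]
The function $p$ is odd and is real on the real axis. It maps $|\Re\alpha|<\pi/2$ conformally onto the complement of $E$ in the Riemann sphere, with
\begin{equation}
p(\alpha)=r/\alpha+O(\alpha)\qquad(\alpha\to0).
\label{eq:pole}
\end{equation}
This mapping property characterizes $p$ and $r>0$, and gives the entries of Table~\ref{tab:cases}.

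We work in the strip $S=\{0<\Re\alpha<\pi/2\}$, which $p$ maps onto $\Omega=\{\Re q>0\}\setminus K$. The left edge of $S$ is mapped into the imaginary axis together with $\infty$. The right edge is mapped into $K$.

\begin{lemma}
\label{lem:geometry}
For real $\beta\ne0$, $\alpha\in S$, and $q\in K$,
\begin{gather}
r/\sinh^2\beta\le p'(i\beta)\le r\coth^2\beta,\label{eq:g1}\\
\Re p(\alpha)\ge r\Re\cot\alpha\ge0,\label{eq:g2}\\
\Re\big[(q-p(\alpha))/p'(\alpha)\big]\ge0 .\label{eq:g3}
\end{gather}
\end{lemma}

\begin{IEEEproof}
By symmetry $p'(i\beta)$ is real. It never vanishes and is positive near $\beta=0$, so it is positive. The distortion theorem for univalent maps of the exterior disk~\cite{Duren} states that
\[
1-|\zeta|^{-2}\le|2\Psi'(\zeta)/r|\le(1-|\zeta|^{-2})^{-1}.
\]
At $\zeta=\cot(i\beta/2)$ we have $1-|\zeta|^{-2}=\sech^2(\beta/2)$ and $d\zeta/d\alpha=1/(2\sinh^2(\beta/2))$. Thus
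\[
\frac r{\sinh^2\beta}\le p'(i\beta)\le\frac{r(1+\cosh\beta)^2}{4\sinh^2\beta},
\]
which implies \eqref{eq:g1}.

By \eqref{eq:pole}, the harmonic function $\Re(p-r\cot\alpha)$ is bounded on $S$ and continuous on its closure. It vanishes on the left edge and equals $\Re p\ge0$ on the right edge, so it is nonnegative. Since $\cot$ maps $S$ onto the right half-plane, \eqref{eq:g2} follows.

For \eqref{eq:g3}, first let $q$ be an interior point of $K$. By convexity, the ray from $q$ through $0$ misses $\Omega$. Hence $a(\alpha)=\arg(p(\alpha)-q)$ has a bounded harmonic branch on $S$. We examine its boundary values as $\Im\alpha$ increases. On the left edge, $p$ moves up the imaginary axis, which lies to the left of $q$. So $a$ decreases, with a downward jump of $\pi$ at $\alpha=0$. On the right edge, the boundary correspondence makes $p$ run clockwise along the convex curve $\partial K$, so $a$ again decreases.

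The function $a$ is the Poisson integral of these boundary values. The Poisson kernel of $S$ is positive and invariant under vertical translation, so $a$ is nonincreasing on every vertical line. That is,
\[
\frac{\partial a}{\partial\Im\alpha}=\Re\frac{p'}{p-q}\le0,
\]
which is equivalent to \eqref{eq:g3}. Continuity extends the inequality to all $q\in K$. If $K$ has no interior, apply it to $K+D_{1/n}$. The corresponding maps and their derivatives converge locally uniformly on $S$ by the Carath\'eodory kernel theorem~\cite{Pommerenke}.
\end{IEEEproof}

\section{An optimal extrapolation rule}
\label{sec:upper}

\subsection{The rule and its guarantee}

Let $0<\epsilon<1$, and let $\theta$, $\kappa$, and $\Phi$ correspond to $\ell=\ln(1/\epsilon)$. Define
\begin{equation}
\sigma(\alpha)=\frac{\kappa-r/\sin^2\alpha}{p'(\alpha)},\quad
\Lambda(\alpha)=\sigma(\alpha)p(\alpha)-r\cot\alpha .
\end{equation}
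By \eqref{eq:pole}, both functions are holomorphic on $|\Re\alpha|<\pi/2$, and $\sigma(0)=1$. The function $\sigma$ is even, and $\Lambda$ is odd.

The map $\sigma$ links the accessible noise levels to the noiseless point. Indeed, \eqref{eq:g1}, \eqref{eq:saddle}, and $\kappa\ge r$ give
\begin{equation}
1\le\sigma(i\beta)\le1+\sec^2\theta\sinh^2\beta,\qquad\sigma(\alpha_0)=0 .
\label{eq:sigma}
\end{equation}
Define a real odd phase and an amplitude by
\[
\varphi(\beta)=-i\Lambda(i\beta)-\kappa\beta,\qquad
\Gamma=\frac{2\theta}{\pi}e^{\Phi/2-\ell}.
\]
The rule repeats three steps and averages the recorded values.
\begin{enumerate}
\item Draw $U$ uniformly from $[0,1)$, and define $\beta\ge0$ by $\tanh\beta=\tan(U\theta)/\tan\theta$.
\item Run one shot at stretch factor $s=\sigma(i\beta)$.
\item Record the outcome multiplied by $\Gamma\cos\varphi(\beta)$.
\end{enumerate}

\begin{theorem}
\label{thm:upper}
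Let $0<\delta<1$. On every instance that satisfies the growth condition, the rule with $\lceil2e^{\Phi}\ln(2/\delta)\rceil$ shots has error at most $\epsilon$ with probability at least $1-\delta$.
\end{theorem}

\begin{IEEEproof}
The main step is to show that
\begin{equation}
\big|f(\sigma(\alpha))\,e^{\Lambda(\alpha)}\big|\le1\qquad(\alpha\in S).
\label{eq:key}
\end{equation}
Fix $q\in K$. Regard $Q=(q-p)/p'$ as a holomorphic function of $y=\cot\alpha$ on the half-plane $\Re y>0$. We have $\Re Q\ge0$ by \eqref{eq:g3}, and $yQ\to1$ as $y\to+\infty$ by \eqref{eq:pole}. By Nevanlinna's representation theorem~\cite[Ch.~3]{Akhiezer}, a function with these two properties has the form
\[
Q=\int_{\mathbb R}\frac{d\mu(t)}{y-it}
\]
for a probability measure $\mu$. It follows that
\[
y^2Q-y=\int_{\mathbb R}\frac{ity}{y-it}\,d\mu(t).
\]
The integrand is bounded in $t$ and equals $it-t^2/(y-it)$, so its real part is nonpositive. Using $1/\sin^2\alpha=1+y^2$, we obtain
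\[
\Re(\Lambda-q\sigma)=r\Re(y^2Q-y)-(\kappa-r)\Re Q\le0 .
\]
This holds for every $q\in K$, so the growth condition gives \eqref{eq:key}.

Now let $g(\alpha)=f(\sigma(\alpha))e^{\Lambda(\alpha)-\kappa\alpha}$. This function is bounded and holomorphic on $S$, so it is the Poisson integral of its boundary values. On the right edge these have modulus at most $e^{-\kappa\pi/2}=e^{-\Phi/2}$. On the left edge they equal $f(\sigma(i\beta))e^{i\varphi(\beta)}$. By \eqref{eq:saddle} and \eqref{eq:sigma},
\[
g(\alpha_0)=f(0)\,e^{\ell-\Phi/2}.
\]

The Poisson kernel of the left edge at $\alpha_0$ is
\[
\frac1\pi\,\frac{\sin2\theta}{\cosh2\beta+\cos2\theta}.
\]
It gives the interval $[-\beta,\beta]$ the mass $(2/\pi)\arctan(\tan\theta\tanh\beta)$. Its total mass is thus $2\theta/\pi$, and step 1 samples $|\beta|$ from its normalization. The right edge has mass $1-2\theta/\pi$. Since $\sigma$ is even and $\varphi$ is odd, the Poisson formula yields
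\begin{equation}
\Big|f(0)-\Gamma\,\mathbb E\big[f(\sigma(i\beta))\cos\varphi(\beta)\big]\Big|
\le\Big(1-\frac{2\theta}\pi\Big)e^{-\ell}.
\label{eq:bias}
\end{equation}

This bounds the bias and leaves a margin of $2\theta\epsilon/\pi=\Gamma e^{-\Phi/2}$ for statistical error. The recorded values are independent and lie in $[-\Gamma,\Gamma]$. By Hoeffding's inequality, the mean of $n$ of them deviates from its expectation by more than this margin with probability at most $2\exp(-ne^{-\Phi}/2)$.
\end{IEEEproof}

\subsection{Dissipative noise}

For $h=0$ we have $p=\pi\lambda/\alpha$, and the rule is elementary:
\begin{align}
s&=\frac{\beta^2}{\sinh^2\beta}+\beta^2\sec^2\theta,\label{eq:sdisk}\\
\varphi&=\pi\lambda\Big(\coth\beta-\frac{\beta}{\sinh^2\beta}-2\beta\sec^2\theta\Big).
\end{align}
The only information it needs about the dissipation is the bound $\lambda$.

The mean stretch factor is easy to bound. Convexity of the tangent gives $\tanh\beta\le U$, and $s=\beta^2\coth^2\beta+\beta^2\tan^2\theta$ increases with $\beta$. Therefore
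\begin{align*}
\mathbb E[s]&\le\int_0^\infty\beta^2(\coth^2\beta+\tan^2\theta)\sech^2\beta\,d\beta\\
&=\frac{\pi^2}6+\frac{\pi^2}{12}\tan^2\theta .
\end{align*}
At fixed precision, $\theta\to0$ as $\lambda\to\infty$. In that regime a stretched run lasts on average less than twice as long as the original circuit.

\subsection{Limiting the stretch factor}

Hardware may also limit the largest stretch factor, and the rule can be truncated at little cost. Choose $\eta>0$ and use $\ell=\ln(2/\epsilon)+\eta$ to define $\theta$, $\Phi$, and $\Gamma$. Multiply each recorded value by $e^{\eta(\sin\theta-\cosh\beta)}$. Whenever $\eta(\cosh\beta-1)>\Phi/2$, skip the shot and record zero.

To analyze this variant, multiply $g$ by $e^{\eta(\sin\theta-\cos\alpha)}$. This factor equals $1$ at $\alpha_0$ and has modulus at most $e^\eta$ on $S$. It is at most $1$ on the left edge, and at most $e^{-\Phi/2}$ on the skipped part of that edge. The argument for \eqref{eq:bias} now bounds the bias by
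\[
e^{-\ell}\big[(1-2\theta/\pi)e^\eta+2\theta/\pi\big]\le\epsilon/2 .
\]
With $\lceil2e^\Phi\ln(2/\delta)\rceil$ repetitions, the statistical error is at most $e^{-\ell}\le\epsilon/2$ with probability at least $1-\delta$.

Two choices of $\eta$ are useful. For $\eta=1$, \eqref{eq:increment} shows that $\Phi$ grows by $O(1+r^{1/3})$, which is within the error term of Theorem~\ref{thm:main}. For dissipative noise, \eqref{eq:sdisk} then limits the stretch factor to
\[
1+\sec^2\theta\,\operatorname{arcosh}^2(1+\Phi/2)
=O\big((1+\ell/\lambda)\ln^2(2+\lambda+\ell)\big).
\]
Alternatively, fix $\epsilon$ and a small $c>0$, set $\eta=cr$, and let $r\to\infty$. By \eqref{eq:sigma}, the stretch factors stay below a constant that depends only on $c$. By \eqref{eq:increment}, the exponent is $(\pi+O(c^{2/3}))r$.

Some freedom in choosing $s$ is necessary. Gate folding naturally provides the odd integers. Take one qubit with $T=1$, $H=H_1=0$, and $V=\sqrt{\pi/2}\,\mathrm{diag}(1,i)$. Prepare $|\pm\rangle$ and measure $X$. The responses are $\pm e^{-\pi s/2}\cos(\pi s/2)$, which vanish at every odd $s$. For $\lambda\ge\pi/2$, no number of shots at odd factors can therefore guarantee even the sign of $f(0)$.

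\section{Limits on all extrapolation protocols}
\label{sec:lower}

We now show that adaptive choices and nonlinear fits cannot improve the leading exponent.

\begin{theorem}
\label{thm:lower}
Suppose that a class satisfies the richness condition.

(a) If $\ell\ge0$, $\Phi=\Phi(r,\ell)$, and $0<\epsilon\le e^{-\ell}/(10(1+r))$, then
\[
N(\epsilon)\ge\frac{e^\Phi}{66(1+\Phi)^2}.
\]

(b) For every $0<\epsilon<1$,
\[
N(\epsilon)\ge\frac1{18}\exp\Big(\pi r-\frac{2\pi r^{1/3}}{1-\epsilon}\Big).
\]
\end{theorem}

\subsection{Responses that hide their zero-noise value}

The statistical ingredient is Le Cam's two-point method~\cite{Tsybakov}.

\begin{lemma}
\label{lem:lecam}
If a $K$-mixture $F$ satisfies $F(0)>\epsilon$ and $|F(s)|\le\Delta$ for all $s\ge1$, then $N(\epsilon)\ge\max\{1,1/(18\Delta^2)\}$.
\end{lemma}

\begin{IEEEproof}
Take instances with outcomes $\pm1$ whose responses $f_m^\pm$ converge pointwise to $\pm F$. For large $m$, a successful $n$-shot protocol returns a positive number with probability at least $2/3$ on $f_m^+$, and at most $1/3$ on $f_m^-$. For each random seed the protocol is a finite binary tree, so this probability is a polynomial in finitely many values of the response. By dominated convergence, the same two inequalities hold for coins with means $\pm F(s)$.

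The two resulting transcripts, including the seed, are thus at total variation distance at least $1/3$. In particular $n\ge1$, which settles the case $\Delta>1/2$. For $\Delta\le1/2$, each shot contributes relative entropy
\[
F(s)\ln\frac{1+F(s)}{1-F(s)}\le4\Delta^2,
\]
whichever $s\ge1$ is chosen. The chain rule and Pinsker's inequality give $1/3\le\sqrt{2n}\,\Delta$.
\end{IEEEproof}

We construct $F$ as a contour integral. Let $w$ be holomorphic near $\{0<\Re\alpha\le\pi/2\}$ and $O(|\alpha|^{-2})$ at infinity there. Suppose that $W(\xi)=w(\pi/2+i\xi)$ is a probability density. With $\alpha=\pi/2+i\xi$, set
\begin{equation}
F(s)=\Re\int_{\mathbb R}e^{r\cot\alpha+\kappa\alpha-\Phi/2-sp(\alpha)}\,w(\alpha)\,d\xi .
\label{eq:hard}
\end{equation}
On this line $p(\alpha)\in K$ and $r\cot\alpha+\kappa\alpha-\Phi/2=i(\kappa\xi-r\tanh\xi)$. Hence $F$ is a $K$-mixture, and
\begin{equation}
F(0)=\int_{\mathbb R}\cos(\kappa\xi-r\tanh\xi)\,W(\xi)\,d\xi .
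\label{eq:F0}
\end{equation}
For $s\ge1$, \eqref{eq:g2} gives $\Re(r\cot\alpha-sp)\le0$ throughout $S$. By Cauchy's theorem we may move the contour to any line $\Re\alpha=x$ with $0<x<\pi/2$. This gives
\begin{equation}
|F(s)|\le e^{\kappa x-\Phi/2}\int_{\mathbb R}|w(x+i\xi)|\,d\xi\qquad(s\ge1).
\label{eq:small}
\end{equation}
The two parts of Theorem~\ref{thm:lower} come from two choices of $w$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(a)]
If $\kappa<1$, then $\Phi<\pi$ and the claimed bound is less than $1$. It follows from Lemma~\ref{lem:lecam} with $F\equiv1$. Assume now that $\kappa\ge1$, and take $w=1/(2\sin^2\alpha)$.

Since $|\sin(x+i\xi)|^2\ge\sin^2x+\xi^2$, the integral in \eqref{eq:small} is at most $\pi/(2\sin x)$. The choice $x=1/\kappa$ gives
\begin{equation}
|F(s)|\le6\kappa e^{-\Phi/2}\qquad(s\ge1).
\label{eq:Delta}
\end{equation}

To bound $F(0)$ from below, define for $x\ge0$
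\[
u(x)=\frac x2\int_{\mathbb R}P\,d\xi,\qquad
P=e^{i(\kappa\xi-x\tanh\xi)}\sech^2\xi .
\]
The function $u$ is real by symmetry, and $F(0)=u(r)/r$. It is a multiple of a regular Coulomb wave function. Indeed, differentiation under the integral shows that
\begin{align*}
u''+\Big(1-\frac\kappa x\Big)u
&=\frac12\int(x\sech^2\xi-\kappa-2i\tanh\xi)P\,d\xi\\
&=\frac i2\int\partial_\xi P\,d\xi=0 .
\end{align*}
Also $u(0)=0$, and the Fourier transform of $\sech^2$ gives
\[
u'(0)=\frac{\pi\kappa/2}{\sinh(\pi\kappa/2)}\ge\pi\kappa e^{-\Phi/2}.
\]

On $(0,\kappa)$ put $v=\sqrt{\kappa/x-1}$ and $J(x)=\int_0^xv$. The equation $u''=v^2u$ keeps $u$ positive on this interval. Since $v$ decreases,
\[
\big(e^J(u'-vu)\big)'=-e^Jv'u\ge0 .
\]
The expression $e^J(u'-vu)$ tends to $u'(0)$ as $x\to0$. Consequently
\[
(e^{-J}u)'\ge u'(0)\,e^{-2J}.
\]
We have $J(x)\le2\sqrt{\kappa x}\le1$ for $x\le1/(4\kappa)$. The substitution $x=\kappa\sin^2\gamma$ and \eqref{eq:saddle} give
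\[
J(r)=\kappa(\alpha_0+\sin\alpha_0\cos\alpha_0)=\Phi/2-\ell .
\]
Integrating the differential inequality from $0$ to $r$, we find
\begin{align*}
F(0)&\ge\frac{u'(0)}{r}\,e^{J(r)-2}\min\Big\{r,\frac1{4\kappa}\Big\}\\
&\ge\pi e^{-\ell-2}\min\Big\{\kappa,\frac1{4r}\Big\}
>\frac{e^{-\ell}}{10(1+r)}\ge\epsilon .
\end{align*}
Lemma~\ref{lem:lecam} and \eqref{eq:Delta} give $N\ge e^\Phi/(648\kappa^2)\ge e^\Phi/(66\Phi^2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $\theta=0$, so that $\kappa=r$ and $\Phi=\pi r$. Let $b=2r^{1/3}/(1-\epsilon)$, and let $W$ be the Fej\'er kernel
\[
W(\xi)=\frac{1-\cos b\xi}{\pi b\xi^2}
=\frac1{2\pi b}\Big(\int_{-b/2}^{b/2}e^{it\xi}\,dt\Big)^2 .
\]
This function is entire. For real $y$, Plancherel's theorem gives $\int|W(\xi+iy)|\,d\xi\le e^{b|y|}$. Letting $x\to0$ in \eqref{eq:small}, we obtain $|F(s)|\le e^{-\pi(r-b)/2}$ for $s\ge1$.

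Next use $|\xi-\tanh\xi|\le|\xi|^3/3$ and $W\le2/(\pi b\xi^2)$ in \eqref{eq:F0}. Splitting the integral at $\xi=2r^{-1/3}$ gives
\begin{align*}
1-F(0)&\le\frac4{\pi b}\int_0^\infty\min\Big\{2,\frac{r^2\xi^6}{18}\Big\}\frac{d\xi}{\xi^2}\\
&\le\frac{4r^{1/3}}{\pi b}\Big(\frac{32}{90}+1\Big)<\frac{2r^{1/3}}b=1-\epsilon .
\end{align*}
Lemma~\ref{lem:lecam} completes the proof.
\end{IEEEproof}

\subsection{Combining the bounds}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} with $\delta=1/3$ gives $N\le\lceil2e^\Phi\ln6\rceil\le5e^\Phi$ for every $\epsilon\in(0,1)$.

For the lower bound, let $\ell=\ln(1/\epsilon)$ and $d=\ln(10(1+r))$. If $\ell\ge d$, apply Theorem~\ref{thm:lower}(a) with $\ell-d$ in place of $\ell$. If $\ell<d$, apply Theorem~\ref{thm:lower}(b), whose leading term is $\pi r=\Phi(r,0)$. In either case, \eqref{eq:increment} shows that the leading term is at least $\Phi(r,\ell)-4d-6r^{1/3}d^{2/3}$. Since $\epsilon\le1/2$, the remaining losses are $O(r^{1/3}+\ln(2+\Phi))$. The stated bound follows because $d=O(\ln(2+r))$ and $r\le\Phi$.

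Equation~\eqref{eq:strong} follows from Theorem~\ref{thm:lower}(b), the upper bound, and \eqref{eq:increment}. Finally, \eqref{eq:saddle} gives
\[
\Phi-2\ell=4\kappa\sin\alpha_0+O(\kappa\alpha_0^3)=4\sqrt{r\Phi/\pi}+O(r).
\]
For fixed $r$ this yields $\Phi=2\ell+\sqrt{32r\ell/\pi}+O(1)$, which proves \eqref{eq:precise}.
\end{IEEEproof}

\subsection{Comparison with other mitigation schemes}

The hard instances of Proposition~\ref{prop:types}(b) suffer only independent bit flips. If this noise is known and Pauli gates can be inserted, each qubit's channel can be inverted with quasi-probability norm $e^{2\lambda/n}$~\cite{Berg}. PEC then needs $O(e^{4\lambda}/\epsilon^2)$ shots. On the same family at fixed precision, every ZNE protocol needs $e^{\pi^2\lambda-O(\lambda^{1/3})}$ shots. Its exponent is larger by the factor $\pi^2/4$. Even within the multi-exponential class, the exponent $2\pi\lambda$ exceeds $4\lambda$.

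Stretching different time intervals by different factors, as in layerwise extrapolation~\cite{Russo}, does not help in the worst case. In the instances of Proposition~\ref{prop:types}, the noise generator is constant and no gates act during the noisy interval. A time-dependent factor $s(t)\ge1$ therefore has the same effect as its time average, and Theorem~\ref{thm:lower} still applies.

\section{Conclusions}

We have determined the worst-case sampling cost of zero-noise extrapolation under Markovian noise to leading order in the exponent. The exponent is the function $\Phi$ in \eqref{eq:Phi}, and a nonadaptive linear rule attains it. For a fixed circuit, the overhead beyond shot noise grows more slowly than every power of $1/\epsilon$. For fixed precision and dissipative noise, the optimal exponent is $\pi^2\lambda$.

These statements have a definite scope. The rule assumes a known bound on the noise strengths and exact amplification by real factors. We have not analyzed calibration errors in the stretch factor, or noise with memory. The lower bounds concern protocols that treat the circuit as a black box, and the worst case is taken over systems of any size. A particular circuit, such as one whose response is known to be a single exponential, can be much cheaper. Finding verifiable properties of practical circuits that reduce the cost is a natural next step.

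\begin{thebibliography}{99}

\bibitem{Corcoles} A. D. C\'orcoles \textit{et al.}, ``Challenges and opportunities of near-term quantum computing systems,'' arXiv:1910.02894, 2019.

\bibitem{Temme} K. Temme, S. Bravyi, and J. M. Gambetta, ``Error mitigation for short-depth quantum circuits,'' \emph{Phys. Rev. Lett.}, vol. 119, 180509, 2017.

\bibitem{Li} Y. Li and S. C. Benjamin, ``Efficient variational quantum simulator incorporating active error minimization,'' \emph{Phys. Rev. X}, vol. 7, 021050, 2017.

\bibitem{Kandala} A. Kandala \textit{et al.}, ``Error mitigation extends the computational reach of a noisy quantum processor,'' \emph{Nature}, vol. 567, p. 491, 2019.

\bibitem{Kim} Y. Kim \textit{et al.}, ``Evidence for the utility of quantum computing before fault tolerance,'' \emph{Nature}, vol. 618, p. 500, 2023.

\bibitem{CaiFramework} Z. Cai, ``A practical framework for quantum error mitigation,'' arXiv:2110.05389, 2021.

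\bibitem{Berg} E. van den Berg, Z. K. Minev, A. Kandala, and K. Temme, ``Probabilistic error cancellation with sparse Pauli--Lindblad models on noisy quantum processors,'' \emph{Nat. Phys.}, vol. 19, p. 1116, 2023.

\bibitem{Krebsbach} M. Krebsbach, B. Trauzettel, and A. Calzona, ``Optimization of Richardson extrapolation for quantum error mitigation,'' arXiv:2201.08080, 2022.

\bibitem{ML} P. Mohammadipour and X. Li, ``Direct analysis of zero-noise extrapolation: Polynomial methods, error bounds, and simultaneous physical-algorithmic error mitigation,'' \emph{Quantum}, vol. 9, 1909, 2025.

\bibitem{Uzdin} R. Uzdin, ``Orders of magnitude sampling overhead reduction in quantum error mitigation,'' arXiv:2601.22785, 2026.

\bibitem{Scavino} V. Scavino Alfaro, ``A finite-shot mean-squared-error boundary for Richardson zero-noise extrapolation,'' arXiv:2605.08251, 2026.

\bibitem{Kumar} A. Kumar, arXiv:2610.28705, 2026.

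\bibitem{Takagi} R. Takagi, H. Tajima, and M. Gu, ``Universal sampling lower bounds for quantum error mitigation,'' \emph{Phys. Rev. Lett.}, vol. 131, 210602, 2023.

\bibitem{Tsubouchi} K. Tsubouchi, T. Sagawa, and N. Yoshioka, ``Universal cost bound of quantum error mitigation based on quantum estimation theory,'' \emph{Phys. Rev. Lett.}, vol. 131, 210601, 2023.

\bibitem{Quek} Y. Quek, D. Stilck Fran\c{c}a, S. Khatri, J. J. Meyer, and J. Eisert, ``Exponentially tighter bounds on limitations of quantum error mitigation,'' \emph{Nat. Phys.}, vol. 20, p. 1648, 2024.

\bibitem{Aizenberg} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis}. Kluwer, 1993.

\bibitem{Donoho} D. L. Donoho, ``Statistical estimation and optimal recovery,'' \emph{Ann. Statist.}, vol. 22, p. 238, 1994.

\bibitem{PSW} Y. Polyanskiy, A. T. Suresh, and Y. Wu, ``Sample complexity of population recovery,'' in \emph{Proc. Conference on Learning Theory}, 2017.

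\bibitem{Demanet} L. Demanet and A. Townsend, ``Stable extrapolation of analytic functions,'' arXiv:1605.09601, 2016.

\bibitem{Batenkov} D. Batenkov, L. Demanet, and H. N. Mhaskar, ``Stable soft extrapolation of entire functions,'' arXiv:1806.09749, 2018.

\bibitem{Brown} H. J. Brown and Y. Grabovsky, ``On feasibility of extrapolation of completely monotone functions,'' arXiv:2401.15178, 2024.

\bibitem{CaiMulti} Z. Cai, ``Multi-exponential error extrapolation and combining error mitigation techniques for NISQ applications,'' arXiv:2007.01265, 2020.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992, Chs. 1 and 2.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}. Springer, 1983, Ch. 4.

\bibitem{Akhiezer} N. I. Akhiezer, \emph{The Classical Moment Problem}. Oliver \& Boyd, 1965.

\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009, Ch. 2.

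\bibitem{Russo} V. Russo and A. Mari, ``Quantum error mitigation by layerwise Richardson extrapolation,'' \emph{Phys. Rev. A}, vol. 110, 062420, 2024.

\end{thebibliography}

\end{document}
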